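\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\partial}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\tG}{\widetilde{G}}
\title{Subcritically fillable contact manifolds have\\
uniformly simple contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We settle the boundedness problem for conjugation invariant norms on the
contactomorphism group of the standard $S^1\times S^2$, and of every other
subcritically fillable contact manifold.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed connected subcritically fillable contact manifold of
dimension $d\geq 3$, and let $\psi\in\tG$ have nontrivial image in $G$. Then
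every element of $\tG$ is a product of at most $144(d+1)$ conjugates of
$\psi^{\pm1}$. It is also a product of six commutators.
\end{theorem}

The terminology is as follows.

{\em Subcritically fillable. }This means that $Y$ is the contact boundary of a
Stein domain built from handles of index less than its complex dimension.

{\em The groups. }$G$ is the identity component of the group of smooth
contactomorphisms of $Y$. Its universal cover $\tG$ consists of the contact
isotopies starting at the identity, up to homotopy with fixed ends.

{\em Uniformly simple. }A group is {\em uniformly simple} if there is a number
$N$ such that, for each $\psi\neq1$, every element is a product of at most $N$
conjugates of $\psi^{\pm1}$. By Theorem~\ref{thm:main}, $G$ is such a group.

{\em Bounded. }A group is {\em bounded} if every conjugation invariant norm on
it is bounded~\cite{BIP}. By Theorem~\ref{thm:main}, both $G$ and $\tG$ are
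bounded. This applies for instance to the fragmentation norm and to the
discriminant norm of Colin and Sandon~\cite{CS}. It also follows that neither
group has a nonzero homogeneous quasimorphism.
\medskip

Which contact manifolds have bounded groups is a basic question about
contactomorphisms. Stein fillability does not suffice, as $\tG$ is unbounded
for $\R P^3$~\cite{CS}. Fraser, Polterovich and Rosen~\cite{FPR} proved
boundedness for the standard spheres. The closest earlier result is due to
Courte and Massot~\cite{CM}. They proved that $G$ is uniformly simple and $\tG$
is bounded if $Y$ has a supporting open book with flexible Weinstein pages.
Together with the splitting theorem~\cite{Ci} and the h-principles
of~\cite{CE}, this covers the subcritically fillable manifolds of dimension at
least $7$. But a page of dimension $2$ or $4$ is flexible only if it has no
critical handles at all. In dimension $3$ this leaves only the sphere.

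So Theorem~\ref{thm:main} is new in dimensions $3$ and $5$, although the proof
works in all dimensions. For $S^1\times S^2$ the related question of
orderability was left open in~\cite{EKP}, and it was answered in the negative
only recently by Hedicke and Shelukhin~\cite{HS}. Their method uses the contact
Hofer norm, which is not conjugation invariant.

As in~\cite{CM}, we combine the skeleton of a page and Legendrian flexibility
with the algebra of~\cite{BIP}. There are two new points. The flexibility of
the skeleton comes from the ambient manifold rather than from the page, and in
this form it survives in dimension $3$. Moreover, the trace of a moving graph
may cut a $3$-manifold into small chambers, so that no second skeleton can
avoid it. We therefore let the second skeleton move as well, and control its
motion by a third one. The finger moves used for this are modelled on the
treatment of smooth $3$-manifolds in~\cite{BIP}.

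\begin{example}
In dimension $3$ the theorem applies to all connected sums of copies of the
standard $S^1\times S^2$. In dimension $5$ it applies to infinitely many
contact structures on $S^2\times S^3$, and to manifolds with any given finitely
presented fundamental group.

Linear growth of the bound in $d$ cannot be avoided. The boundary of
$T^*T^m\times\C$ is $T^m\times S^{m+1}$, which has cup length $m+1$. Let $\psi$
be supported in a ball. If a product of $N$ conjugates of $\psi^{\pm1}$ is a
short Reeb flow, then it has no fixed points, so $N$ balls cover the manifold.
Hence $N\geq m+2=(d+3)/2$.
\end{example}

The proof uses in an essential way that the filling has no critical handles,
and it does not answer the following question.

{\em Is $G$ bounded for the boundary of every flexible Weinstein domain?}

\section{Proof}

Write $d=2m+1$ and $[a,b]=aba^{-1}b^{-1}$. An element of $\tG$ is
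{\em supported} in a set $U$ if it is represented by an isotopy with compact
support in $U$. These elements form a subgroup $\tG_U$. Elements supported in
disjoint sets commute, and $g\tG_Ug^{-1}=\tG_{g(U)}$. A {\em chart} is an open
subset of $Y$ contactomorphic to the standard $\R^d$.

A {\em Legendrian} in an open set $U\subset Y$ will be a Legendrian submanifold
which is closed in $U$ and has finitely many components. An {\em isotopy in
$U$}, whether smooth, formal Legendrian or Legendrian, is understood to have
compact support in $U$. A Legendrian isotopy in $U$ extends to a contact isotopy
in $U$. For $m\geq2$, a Legendrian is {\em loose in $U$} if each component has
a loose chart~\cite{Mu} in $U$ which misses the other components. If $\gamma$
is the $x$-axis in $(\R^3,dw-y\,dx)$ with one zigzag added to its front, then
\begin{equation}\label{eq:chart}
\gamma\times\R^{m-1}\subset(\R^3\times T^*\R^{m-1},\ dw-y\,dx+p\,dq)
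\end{equation}
contains a loose chart. For $m=1$, adding zigzags to an oriented Legendrian is
called {\em stabilization}. Up to Legendrian isotopy in $U$, the result depends
only on the isotopy class of the Legendrian and on the numbers of positive and
negative zigzags added to each component.

We shall use the following known facts.
\begin{itemize}
\item[(A)] The identity component of the group of compactly supported
contactomorphisms of a contact manifold is perfect, and so is its universal
cover (Rybicki~\cite{Ry}). Hence $\tG_U$ is perfect for every open set $U$.
\item[(B)] $Y$ is covered by $d+1$ charts~\cite{CKS}.
\item[(C)] Let $m\geq2$. Suppose that a smooth isotopy in $U$ carries a
Legendrian $\Lambda$ into an open set $O\subset U$. Then $\Lambda$ is formally
isotopic in $U$ to a Legendrian which lies in $O$ and is loose in $O$. Two
Legendrians which are loose and formally isotopic in $U$ are Legendrian
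isotopic in $U$ (Murphy~\cite{Mu}, see also~\cite[Chapter~7]{CE}).
\item[(D)] Let $m=1$. Suppose that a smooth isotopy in $U$ carries a Legendrian
$\Lambda$ into an open set $O\subset U$. Then $\Lambda$ is smoothly isotopic in
$U$ to a Legendrian which lies in $O$. Two oriented Legendrians which are
smoothly isotopic in $U$ have stabilizations which are Legendrian isotopic in
$U$.
\end{itemize}
The first part of (D) is Legendrian approximation. The second is the theorem of
Fuchs and Tabachnikov~\cite{FT}; see~\cite{DG1} for general contact
$3$-manifolds. It is usually stated for knots, but it is proved by local moves
and holds equally for links and for arcs with fixed ends.
\medskip

Next we fix a model for $Y$. By Cieliebak's splitting theorem~\cite{Ci}, a
subcritical Stein domain is deformation equivalent to a sublevel set in a
product $V\times\C$. So $Y$ is the contact boundary of
$$\bigl(V\times\C,\ \lambda+\tfrac12(x\,dy-y\,dx)\bigr),\qquad z=x+iy,$$
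where $(V,\lambda)$ is the completion of a Weinstein domain $V_0$ of dimension
$2m$. Let $\phi^t$ be the Liouville flow of $V$, and let
$S=\bigcap_{t>0}\phi^{-t}(V_0)$ be its skeleton. We attach the handles of index
$m$ last. Then
$$S=S_-\cup E_1\cup\dots\cup E_k.$$
Here $S_-$ is compact and is a finite union of submanifolds of dimension less
than $m$. The $E_i$ are disjoint copies of $\R^m$, properly embedded in
$V\setminus S_-$, on which $\lambda$ pulls back to zero.

We may assume that each $E_i$ contains the zero section of a $\phi^t$-invariant
open subset $(T^*\R^m,p\,dq)$ of $(V,\lambda)$. Indeed, in a handle of index $m$
we have $\lambda=p\,dq+d(p\cdot q)$, and we can take the boundary to be
$|p|={\rm const}$ near $q=0$. Replace $p\cdot q$ by $\chi(|q|)\,p\cdot q$, where
$\chi$ is nondecreasing, vanishes near $0$, and equals $1$ outside a small
neighbourhood of $0$. This is a Liouville homotopy, so it does not change the
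contact manifold $Y$. It does not change $S$ either. In the new completion, the
part where $|q|$ is small is the cotangent bundle of an open disc with its
canonical form.

We regard $Y$ as the quotient of $(V\times\C)\setminus(S\times0)$ by the
Liouville flow $(v,z)\mapsto(\phi^tv,e^{t/2}z)$, and write $[v,z]$ for its
points. The map $(v,\theta)\mapsto[v,\sqrt2e^{i\theta}]$ identifies
$(V\times\R/2\pi\Z,\lambda+d\theta)$ with $\{z\neq0\}\subset Y$. Rotation of $z$
gives a contact flow $\rho_\theta$ on $Y$, which we also view in $\tG$. Put
$$L=\{[v,x]\mid v\in S,\ x>0\}=S\times\{\theta=0\}.$$
Then $L=L_-\cup\Lambda$, where $L_-$ corresponds to $S_-$ and $\Lambda$ is a
Legendrian in $Y\setminus L_-$. The image of $L$ under a contactomorphism of
$Y$, which need not lie in $G$, will be called a {\em copy of $L$}.

The first two lemmas deal with elements supported in the complement of a copy
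of $L$. They follow~\cite{BIP} and~\cite{CM}. Throughout, $\psi\in\tG$ is an
arbitrary element with nontrivial image in $G$.

\begin{lemma}\label{lem:algebra}
{\rm(a)} Let $h$ be a product of $r$ commutators of elements supported in a
compact set $C$. Let $F\in\tG$ be such that $C,F(C),\dots,F^r(C)$ are pairwise
disjoint. Then $h=[c,F][a,b]$, where $a,b,c$ are supported in the union of
these sets.

{\rm(b)} If $a,b$ are supported in $C$ and $g\in\tG$ satisfies
$g(C)\cap C=\emptyset$, then $[a,b]$ is a product of four conjugates of
$g^{\pm1}$.

{\rm(c)} There is an $\varepsilon\in(0,\pi)$ such that each $\rho_\theta$ with
$0\leq\theta\leq\varepsilon$ is a product of $8(d+1)$ conjugates of
$\psi^{\pm1}$.
\end{lemma}

\begin{proof}
(a) Write $h=h_1\cdots h_r$ with $h_j=[a_j,b_j]$, and abbreviate
$g^{(j)}=F^jgF^{-j}$. Set
$$a=\prod_{j=1}^ra_j^{(j)},\qquad b=\prod_{j=1}^rb_j^{(j)},\qquad
c=\prod_{j=0}^{r-1}(h_{j+1}\cdots h_r)^{(j)}.$$
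Factors with different superscripts commute. Hence $[a,b]=\prod_jh_j^{(j)}$ and
$[c,F]=h\prod_j(h_j^{-1})^{(j)}$.

(b) Since $ga^{-1}g^{-1}$ commutes with $b$, we have $[a,b]=[[a,g],b]$.

(c) Let $h$ be supported in a chart. By (A), it is a product of some number $r$
of commutators of elements supported in a compact subset $C$ of that chart.
Choose a Darboux ball $B$ which is displaced by $\psi$. Cutting off a small
translation gives an $F\in\tG_B$ and an open set $B'\subset B$ such that
$B',\dots,F^r(B')$ are pairwise disjoint. A cut-off contact dilation shrinks $C$
into any neighbourhood of a point, and $G$ acts transitively on $Y$. So after a
conjugation we have $C\subset B'$. By (a) and (b), $h$ is a product of $8$
conjugates of $\psi^{\pm1}$.

Now let $\chi_0,\dots,\chi_d$ be a partition of unity subordinate to the cover
in (B). Let $H$ be the contact Hamiltonian of $\rho_\theta$ for some contact
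form. Denote by $g^i_\theta$ the flow of $(\chi_0+\dots+\chi_{i-1})H$, so that
$g^0_\theta={\rm id}$ and $g^{d+1}_\theta=\rho_\theta$. For small $\theta$, the
element $(g^i_\theta)^{-1}g^{i+1}_\theta$ is supported in the $i$-th chart. The
product of these $d+1$ elements is $\rho_\theta$.
\end{proof}

\begin{lemma}\label{lem:complement}
If $K$ is a copy of $L$, then every $h\in\tG_{Y\setminus K}$ is a product of two
commutators, and also a product of $48(d+1)$ conjugates of $\psi^{\pm1}$.
\end{lemma}

\begin{proof}
Conjugation by any contactomorphism is an automorphism of $\tG$, and $\psi$ is
arbitrary, so we may take $K=L$. By (A), $h$ is a product of some number $r$ of
commutators of elements supported in a compact set $C\subset Y\setminus L$.

We first move $C$ off the closed page $P=\{[v,x]\mid x\geq0\}$. Choose a smooth
positive function $N$ on $(V\times\C)\setminus(S\times0)$ with
$N(\phi^tv,e^{t/2}z)=e^{t/2}N(v,z)$. The Hamiltonian $yN$ is homogeneous of
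degree one, so it defines a contact flow on $Y$. For the appropriate direction
of time, its Hamiltonian vector field along $\{y=0\}$ is $N\p_x$. Every point
of $P$ has a representative in
$$Q=(\p V_0\times[0,1])\cup(V_0\times[1,\infty)),$$
and $Q$ is preserved when $x$ increases. For $x\geq1$ we have
$$N(v,x)=x\,N(\phi^{-2\log x}v,1),\qquad [v,x]=[\phi^{-2\log x}v,1].$$
By the first formula $N$ has a positive lower bound on $Q$, so $x$ tends to
infinity uniformly along the flow. By the second, the flow carries $P$ into any
given neighbourhood of $L$, in particular into $Y\setminus C$. After a
conjugation we may therefore assume that
$$C\subset Y\setminus P=V\times(0,2\pi).$$

Choose $\delta>0$ with $2(r+1)\delta<\varepsilon$. Cutting off the contact flow
$(v,\theta)\mapsto(\phi^{-s}v,\pi+e^{-s}(\theta-\pi))$ and conjugating again, we
arrange that $C\subset V\times(\pi-\delta,\pi+\delta)$. Now
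Lemma~\ref{lem:algebra}(a) gives $h=[c,\rho_{2\delta}][a,b]$, where $a$ and $b$
are supported in a set displaced by $\rho_\varepsilon$. By part (b), $h$ is a
product of two conjugates of $\rho_{2\delta}^{\pm1}$ and four conjugates of
$\rho_\varepsilon^{\pm1}$. Part (c) finishes the proof.
\end{proof}

The next lemma supplies the flexibility of $L$. Part (a) is an instance of the
observation that a Legendrian which crosses a subcritical belt sphere once is
loose~\cite{CaM}. The twist used for part (b) appears in~\cite{DG2}. One
computation proves both.

\begin{lemma}\label{lem:zigzag}
{\rm(a)} If $m\geq2$, then $\Lambda$ is loose in $Y\setminus L_-$.

{\rm(b)} If $m=1$ and $\Lambda'$ is any stabilization of $\Lambda$ in
$Y\setminus L_-$, then $L_-\cup\Lambda'$ is a copy of $L$.
\end{lemma}

\begin{proof}
Each component of $\Lambda$ passes through its own open block
$$Y_m=\{[q,p,z]\mid (q,p)\in T^*\R^m,\ (p,z)\neq(0,0)\}\subset Y,$$
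which meets $L$ exactly in $\ell=\{p=0,\ z\in\R_{>0}\}$. For a smooth function
$\tau:\R\to\R$ put
$$R_\tau(q,p,z)=\bigl(q,\ p_1-\tfrac12\tau'(q_1)|z|^2,\ p_2,\dots,p_m,\
e^{i\tau(q_1)}z\bigr).$$
This map preserves the Liouville form, so it induces a contactomorphism of
$Y_m$. We have $R_\tau R_\sigma=R_{\tau+\sigma}$.

Suppose first that $m=1$, so that $Y_1\cong\R\times S^2$. If $\tau$ takes values
in $2\pi\Z$ outside a compact interval, then $R_\tau$ has compact support. A
Legendrian curve in $\{z\neq0\}$ which is mapped diffeomorphically to $\R$ by
$q$ equals $R_\tau(\ell)$, where $\tau(q)$ is the argument of $z$ along the
curve.

On $\{p>0\}$ we normalize $p=1$ and put $w=q+xy/2$. This identifies $\{p>0\}$
with $\R^3$, with the contact form
$$dq+\tfrac12(x\,dy-y\,dx)=dw-y\,dx.$$
Where a Legendrian curve in this chart satisfies $y\dot x-x\dot y>0$, it avoids
$\{z=0\}$ and has $\dot q>0$. Consider the Legendrian curve
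$$\gamma_1:\qquad x=u^3-u,\qquad y=3u^2-1,\qquad w=\int_0^u(3s^2-1)^2\,ds.$$
Its front is a zigzag, with cusps at $u=\pm1/\sqrt3$. It satisfies
$y\dot x-x\dot y=3u^4+1$, so $q$ maps it diffeomorphically to $\R$. Thus
$\gamma_1=R_{\tau_1}(\ell)$ for some $\tau_1$.

We now remove the zigzag without losing this property. The part $u\geq1$ of
$\gamma_1$ is given by
$$y=b(x),\qquad w=\tfrac45+\int_0^xb,\qquad x\geq0,$$
where $b$ increases from $2$ to $\infty$ and $xb'<b$. Let $\mu$ be a smooth
convex function which is constant near $2$ and equals the identity for large
arguments. Then $\mu'\leq1$ and $\mu(s)\geq s$. So the smooth even function
$\kappa(x)=\mu(b(|x|))$ satisfies $x\kappa'<\kappa$. As $\mu$ varies, the
integral $\int_0^\infty(\kappa-b)$ takes all positive values, and we make it
equal to $4/5$. Then the Legendrian curve
$$\gamma_0:\qquad y=\kappa(x),\qquad w=\int_0^x\kappa$$
agrees with $\gamma_1$ outside a compact set. Since $x\kappa'<\kappa$, it has
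the form $R_{\tau_0}(\ell)$, and $\tau_1-\tau_0$ takes values in $2\pi\Z$
outside a compact interval. The strict contactomorphism
$(x,y,w)\mapsto(x,y-\kappa(x),w-\int_0^x\kappa)$ takes $\gamma_0$ to the
$x$-axis, and $\gamma_1$ to the $x$-axis with one zigzag. So $\gamma_1$ is a
single stabilization of $\gamma_0$.

Applying $R_{-\tau_0}$, we see that the compactly supported contactomorphism
$R_{\tau_1-\tau_0}$ takes $\ell$ to a single stabilization of $\ell$. The
contactomorphism $(q,p,z)\mapsto(-q,-p,z)$ preserves $\ell$ and reverses its
orientation, so conjugating by it yields the stabilization of the other sign.
These maps extend to $Y$ by the identity. Composing them in the various blocks,
we obtain every stabilization of $\Lambda$ up to Legendrian isotopy in
$Y\setminus L_-$. This proves (b).

For $m\geq2$, normalize $p_1=1$ on $\{p_1>0\}\subset Y_m$. This identifies that
set with $\R^3\times T^*\R^{m-1}$, and $R_{\tau_1}(\ell)$ with
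$\gamma_1\times\R^{m-1}$. After the change of coordinates above, this is the
model~\eqref{eq:chart}. This proves (a).
\end{proof}

\begin{lemma}\label{lem:escape}
Every element of $\tG$ is represented by an isotopy $f_t$ for which there exist
copies $K,L'$ of $L$ and a contact isotopy $g_t$ in $Y\setminus L'$, with
$g_0={\rm id}$, such that
$$g_t(K)\cap f_t(L)=\emptyset\qquad\text{for all }t\in[0,1].$$
\end{lemma}

\begin{proof}
{\em Step 1: Choice of the isotopy. }Start with any representative $\bar f_t$.
For $c>0$, it is homotopic with fixed ends to the path $\bar f_t\rho_{ct}$
followed by the path $\bar f_1\rho_{c(1-t)}$. Call this concatenation $f_t$.
The field $\p_\theta$ is transverse to the pages on the compact set
$V_0\times\R/2\pi\Z$. So for large $c$, each of the two paths moves the
hypersurface $V_0\times\{\theta=0\}$ with velocity transverse to it. During a
short time interval the hypersurface then sweeps out an embedded slab. By
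compactness, there are a subdivision $0=t_0<\dots<t_n=1$ and smooth embeddings
$e_j:V_0\times[-1,2]\to Y$ such that
$$f_{t_{j-1}}(L)=e_j(S\times0),\qquad
T_j:=\bigcup_{t_{j-1}\leq t\leq t_j}f_t(L)=e_j(S\times[0,1]).$$
Put $\Sigma_j=e_j(S\times[0,2])$. This is a compact set, and a finite union of
submanifolds of dimension at most $m+1$. We call $e_j(v\times[0,2])$ the
{\em segment} over $v$.

{\em Step 2: General position. }Finitely many contact vector fields span $TY$.
By parametric transversality, an element of $G$ can therefore make any finite
collection of submanifolds transverse to any other.

Choose in this way a copy $L'$ of $L$ which meets each $\Sigma_j$ in a countable
set. Let $A_j$ be the set of $v\in S$ whose segment in $\Sigma_j$ meets $L'$.
It is compact and countable. Then choose a copy $K_-\cup\Lambda_0$ of
$L=L_-\cup\Lambda$ which is disjoint from $L\cup L'$, and such that $K_-$ misses
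every $\Sigma_j$. This is possible because $m+m$ and $(m-1)+(m+1)$ are less than
$d$. For $j=1,\dots,n$ set
$$U_j=Y\setminus\bigl(K_-\cup L'\cup f_{t_{j-1}}(L)\bigr),\qquad
O_j=Y\setminus(K_-\cup L'\cup T_j).$$
Then $\Lambda_0$ is a Legendrian in $U_1$. Also $O_j\subset U_j$, and
$O_j\subset U_{j+1}$ for $j<n$.

{\em Step 3: Finger moves. }Let $M\subset U_j$ be an $m$-dimensional submanifold
such that $K_-\cup M$ is compact. We claim that a smooth isotopy in $U_j$
carries $M$ into $O_j$.

The set $M\cap\Sigma_j$ is compact, since $K_-$ misses $\Sigma_j$. As $m+1<d$, a
small isotopy in $U_j$ makes $M$ disjoint from the countably many segments over
$A_j$. Let $Z$ be the compact set of $v\in S$ whose segment now meets $M$. The
segments over $Z$ miss $K_-\cup L'$, and hence so do the segments over some
neighbourhood $Z'$ of $Z$ in the interior of $V_0$. Since $M$ misses
$e_j(S\times0)$, it misses $e_j(S\times[0,\delta])$ for some $\delta\in(0,1)$.

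In the slab, with coordinates $(v,s)$, consider the vector field
$\chi(v)\beta(s)\p_s$. Here $\chi\geq0$ has compact support in $Z'$ and equals
$1$ on $Z$, while $\beta\geq0$ has compact support in $(0,2)$ and equals $1$ on
$[\delta,1]$. This vector field has compact support in $U_j$, and its flow
preserves every segment. At time $1$, all points of $M$ on segments over $Z$
have $s>1$. The other segments over $S$ contain no points of $M$. So the image
of $M$ misses $T_j$, which proves the claim.

{\em Step 4: Legendrian moves. }We construct Legendrians $\Lambda_j\subset O_j$,
$j=1,\dots,n$, such that
\begin{itemize}
\item[(i)] $K=K_-\cup\Lambda_1$ is a copy of $L$;
\item[(ii)] for $j\geq2$, $\Lambda_{j-1}$ and $\Lambda_j$ are Legendrian
isotopic in $U_j$.
\end{itemize}

Let $m\geq2$. Given $\Lambda_{j-1}\subset U_j$, Step~3 and (C) provide a
Legendrian $\Lambda_j\subset O_j$ which is loose in $O_j$ and formally isotopic
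to $\Lambda_{j-1}$ in $U_j$. For $j\geq2$ the set $U_j$ contains $O_{j-1}$ and
$O_j$. So both Legendrians are loose in $U_j$, and (C) gives (ii). By
Lemma~\ref{lem:zigzag}(a), $\Lambda_0$ is loose in $Y\setminus K_-$. So is
$\Lambda_1$, and (C) applied in $Y\setminus K_-$ gives (i).

Let $m=1$. Step~3 and (D) provide successively Legendrians
$\Lambda_j\subset O_j$, each smoothly isotopic to $\Lambda_{j-1}$ in $U_j$. Use
these isotopies to label and orient their $k$ components. For a multi-index
$a\in\Z_{\geq0}^{2k}$, let $\sigma^a$ denote stabilization with the indicated
numbers of positive and negative zigzags on the components. By (D), there are
$a_j,b_j$ such that $\sigma^{a_j}\Lambda_{j-1}$ and $\sigma^{b_j}\Lambda_j$ are
Legendrian isotopic in $U_j$. Put
$$c_0=a_1+\dots+a_n,\qquad c_j=c_{j-1}-a_j+b_j.$$
Then $c_{j-1}-a_j\geq0$. Adding that many further zigzags on both sides shows
that $\sigma^{c_{j-1}}\Lambda_{j-1}$ and $\sigma^{c_j}\Lambda_j$ are Legendrian
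isotopic in $U_j$, for every $j\geq1$. Now replace each $\Lambda_j$ by
$\sigma^{c_j}\Lambda_j$, placing the zigzags in $O_j$ for $j\geq1$ and in $U_1$
for $j=0$. This gives (ii). By Lemma~\ref{lem:zigzag}(b), the new
$K_-\cup\Lambda_0$ is still a copy of $L$, and (i) follows.

{\em Step 5: Conclusion. }Reparametrize $f_t$ smoothly so that it pauses at each
of $t_1,\dots,t_{n-1}$. Let $g_t$ start at the identity and be constant whenever
$f_t$ moves. During the pause at $t_{j-1}$, let it follow a contact isotopy in
$U_j$ which takes $\Lambda_{j-1}$ to $\Lambda_j$. Then $g_t$ has compact support
in $Y\setminus L'$. While $f_t(L)$ runs through $T_j$, we have
$g_t(K)=K_-\cup\Lambda_j$, which misses $T_j$. During the pause at $t_{j-1}$ we
have $g_t(K)\subset K_-\cup U_j$, which misses $f_{t_{j-1}}(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $f\in\tG$, take $f_t,g_t,K,L'$ as in Lemma~\ref{lem:escape}. The trace of
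$L$ under the contact isotopy $g_t^{-1}f_t$ is a compact subset of
$Y\setminus K$. Cut off the Hamiltonian of this isotopy outside a small
neighbourhood of the trace. We obtain a contact isotopy $u_t$ in $Y\setminus K$
which agrees with $g_t^{-1}f_t$ on a fixed neighbourhood of $L$ for all $t$.
Then $v_t=u_t^{-1}g_t^{-1}f_t$ has compact support in $Y\setminus L$. Thus
$$f=g\,u\,v,\qquad g\in\tG_{Y\setminus L'},\quad u\in\tG_{Y\setminus K},\quad
v\in\tG_{Y\setminus L}.$$
By Lemma~\ref{lem:complement}, each of the three factors is a product of two
commutators, and of $48(d+1)$ conjugates of $\psi^{\pm1}$. The theorem follows.
\end{proof}

\end{document}
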